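\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\br}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sm}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{{\bf 1}}
\newcommand{\bX}{\bar X}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\allowdisplaybreaks

\begin{document}

\title{Sharp weak order of the Euler--Maruyama scheme for hypoelliptic stochastic differential equations with irregular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
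\maketitle

\begin{abstract}
We determine the weak order of the Euler--Maruyama scheme for degenerate stochastic differential equations which satisfy a uniform H\"ormander condition and whose drift contains an arbitrary bounded measurable term in the directions of the noise. If the Lie brackets of weight at most $r\geq 3$ span the space, the order is $1/(2r-2)$, and it is $1/r$ when the diffusion coefficient is constant. The bounds hold for all measurable payoffs of polynomial growth, hence in total variation. Neither exponent can be improved, even for a linear payoff. In particular, the order for kinetic Langevin equations with a bounded measurable force is exactly $1/3$. For $r=2$ we obtain the rate $h^{1/2}\log(1/h)$.
\\
\textbf{2020 Mathematics Subject Classification}: 60H35, 65C30, 60H07\\\\
\textbf{Keywords}: Euler--Maruyama approximation, Irregular drift, H\"ormander's condition, Kinetic Langevin equation, Weak approximation, Lower bounds
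\end{abstract}

\section{Introduction}

Consider, on a bounded time interval $[0,T]$, the equation
\begin{equation}\label{sde}
dX_t=b(X_t)dt+\sm(X_t)\big(\theta(X_t)dt+dW_t\big),\qquad X_0=x\in\br^d,
\end{equation}
where $W$ is an $m$-dimensional Brownian motion, $b$ and $\sm$ are smooth, and $\theta:\br^d\to\br^m$ is only bounded and measurable. If $\sm\sm^*$ is uniformly elliptic, every bounded measurable drift can be written as $\sm\theta$. If it is degenerate, \eqref{sde} describes a system in which an irregular force or feedback control enters through the same channels as the noise. The basic example is the kinetic Langevin equation.

Monte Carlo estimates of $\bE[f(X_t)]$ are usually computed from the Euler--Maruyama scheme
\begin{equation}\label{em}
dX^h_t=(b+\sm\theta)(X^h_{\eta(t)})dt+\sm(X^h_{\eta(t)})dW_t,\qquad X^h_0=x,\quad \eta(t)=h\lfloor t/h\rfloor .
\end{equation}
If the bias $\bE[f(X_t)]-\bE[f(X^h_t)]$ is of order $h^\kappa$, an accuracy $\eps$ costs about $\eps^{-2-1/\kappa}$ steps. The weak order $\kappa$ thus determines the cost of the method.

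For smooth coefficients, ellipticity is not needed. The order is one for smooth $f$ (see \cite{TT}), and Bally and Talay \cite{BT} showed that it is one for bounded measurable $f$ under a uniform H\"ormander condition, whatever the length of the brackets involved. Further total variation estimates for such equations can be found in \cite{BCP,R}. Some assumption cannot be avoided, since by \cite{HHJ} the scheme may converge more slowly than any power of $h$ for an equation with bounded smooth coefficients.

For irregular drift, most of the theory assumes ellipticity. Ngo and Taguchi \cite{NT} used a change of measure to obtain orders up to $1/4$ for non-smooth functionals, when $\sm$ is constant and invertible and the drift is the sum of a H\"older function and a possibly discontinuous function from a certain class. They pointed to the example of \cite{HHJ} to explain the role of ellipticity. Bencheikh and Jourdain \cite{BJ} reached order $1/2$ in total variation for every bounded measurable drift with non-degenerate additive noise. Singular drifts, strong rates and H\"older drifts are treated in \cite{JM}, \cite{DGL} and \cite{H}, respectively.

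For degenerate noise, rates are known when the drift is piecewise Lipschitz \cite{LS}, and for kinetic equations whose drift has a suitable modulus of continuity \cite{BHY}. The closest work is that of Hao, L\^e and Ling \cite{HLL}. They prove order $1/2$ for the kinetic equation with a measurable force, which may be unbounded and depend on time. Their scheme is a modification of \eqref{em}: the position is integrated exactly, and the force is integrated along the free transport during each step. To our knowledge, no rate was known for \eqref{em} itself with a general bounded measurable $\theta$, even in the kinetic case, and none was known for any scheme under a general H\"ormander condition.

The purpose of this paper is to find this rate. It turns out to depend on the weight $r$ of the brackets needed in H\"ormander's condition. For $r\geq3$ the order is
$$
\frac1{2r-2}\quad\text{in general},\qquad\text{and}\qquad \frac1r\quad\text{if $\sm$ is constant}.
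$$
We prove both upper bounds for all measurable payoffs of polynomial growth, and we show for every $r\geq3$ that both exponents are optimal. So H\"ormander's condition can replace ellipticity for measurable drifts, but, unlike in the smooth case, long brackets slow the scheme down. For the kinetic equation the order is $1/3$. Hence the order $1/2$ of \cite{HLL} cannot be reached without modifying the scheme. We also prove convergence in total variation under purely local assumptions.

Several of our tools come from earlier work. We remove the drift by Girsanov's theorem, as in \cite{NT}, and we compare the two laws through a Duhamel formula, as in \cite{BJ,HLL}. The small-time gradient bounds are those of Kusuoka and Stroock \cite{KS,Ku}; we reprove them in the form we need, since $b$ may be unbounded. The localized integration by parts follows \cite{BT,BC}. The main new step is a decomposition of the time interval into dyadic blocks, which allows us to avoid gradient estimates for the scheme itself. The lower bounds use oscillating test functions, in the spirit of homogenization.

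Section \ref{sec:main} contains the assumptions and the statements. Section \ref{sec:proofs} contains the proofs.

\section{Main Results}\label{sec:main}

\subsection{Notations}

We write $C_b^\infty$ for the smooth functions which are bounded together with all their derivatives. For $q\geq0$, a Borel function $f$ and a signed measure $\nu$ on $\br^d$, put
$$
\wt{x}=1+|x|,\qquad |f|_q=\sup_x\wt{x}^{-q}|f(x)|,\qquad \|\nu\|_q=\sup_{|f|_q\leq1}|\nu(f)| .
$$
The last supremum is unchanged if it is restricted to $f\in C_c^\infty$, and $\|\cdot\|_0$ is the total variation norm.

Let $V_1,\dots,V_m$ be the columns of $\sm$, let $V_0=b-\frac12\sum_{i=1}^m(\nabla V_i)V_i$, and let $[V,U]=(\nabla U)V-(\nabla V)U$. Put $w_0=2$ and $w_1=\dots=w_m=1$. A \emph{word} is a sequence $\alpha=(i,j_1,\dots,j_k)$ with $k\geq0$, $i\in\{1,\dots,m\}$ and $j_l\in\{0,\dots,m\}$. Its \emph{bracket} and its \emph{weight} are
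$$
V_\alpha=[V_{j_k},[\dots[V_{j_1},V_i]\dots]],\qquad \|\alpha\|=1+w_{j_1}+\dots+w_{j_k}.
$$
For an integer $r\geq2$, we say that $(b,\sm)$ satisfies $(H_r)$ if
\begin{itemize}
\item[(i)] $\sm$ and $\nabla b$ belong to $C_b^\infty$;
\item[(ii)] $V_\alpha\in C_b^\infty$ whenever $\|\alpha\|\leq r+3$;
\item[(iii)] there is $c>0$ such that $\sum_{\|\alpha\|\leq r}(V_\alpha(x)\cdot\xi)^2\geq c|\xi|^2$ for all $x,\xi\in\br^d$.
\end{itemize}
Condition (iii) is the uniform parabolic H\"ormander condition. Condition (ii) follows from (i) if $b$ is bounded, or if $b$ is affine and $\sm$ is constant.

\subsection{Weak approximation of hypoelliptic equations}

Under $(H_r)$ and for bounded $\theta$, equation \eqref{sde} has a weak solution which is unique in law (Lemma \ref{lem:gir}). We speak of the \emph{additive case} when $\sm$ is constant and $r\geq3$. Set
$$
\rho_h=\begin{cases}
h^{1/r}&\text{in the additive case},\\
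h^{1/(2r-2)}&\text{if $\sm$ is not constant and } r\geq3,\\
h^{1/2}\log(1/h)&\text{if } r=2.
\end{cases}
$$

\begin{theorem}\label{thm:upper}
Suppose that $(H_r)$ holds and that $\theta$ is bounded and Borel. For every $q\geq0$ there is a constant $C$, depending only on $b,\sm,r,T,q$ and $\|\theta\|_\infty$, such that
$$
\big|\bE[f(X_t)]-\bE[f(X^h_t)]\big|\leq C\,|f|_q\,\wt{x}^{q+2}\,\frac{\rho_h}{\sqrt t}
$$
for all $x\in\br^d$, all $h\in(0,1/2]$, all grid times $t=nh\in(0,T]$ and all Borel functions $f$.
\end{theorem}

\begin{remark}
(i) The kinetic Langevin equation
$$
dY_t=V_tdt,\qquad dV_t=\big(F(Y_t)-\lambda V_t+\theta(Y_t,V_t)\big)dt+dW_t,
$$
with $\lambda\in\br$ and $\nabla F\in C_b^\infty$, satisfies $(H_3)$. Indeed, its brackets of weight at most $4$ are constant, those of weight $5$ are affine in $\nabla F$, and those of weight $6$ vanish. The theorem gives order $1/3$.

(ii) The Kolmogorov chain $dX^1=\theta(X)dt+dW$, $dX^k=X^{k-1}dt$ for $2\leq k\leq d$, satisfies $(H_{2d-1})$. The theorem gives order $1/(2d-1)$.

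(iii) The restriction of the irregular drift to the range of $\sm$ is natural. In the other directions even a H\"older continuous drift can destroy uniqueness in law (see \cite{CM}).
\end{remark}

If no rate is required, all global assumptions can be dropped.

\begin{corollary}\label{cor:local}
Let $b$ and $\sm$ be smooth and let $\theta$ be locally bounded and Borel. Suppose that the brackets $V_\alpha$ span $\br^d$ at every point and that \eqref{sde} has a weak solution $X$ on $[0,T]$. Then the law of $X^{h}_T$, $h=T/n$, converges to that of $X_T$ in total variation.
\end{corollary}

\begin{remark}
The bracket condition cannot be omitted. On $\br^2=\mathbb C$ take $b(z)=-z/2$, $\sm(z)=iz$, $\theta=\1_{\{|z|=1\}}$ and $x=1$. The solution is $e^{i(t+W_t)}$. Almost surely the scheme is off the unit circle at all positive grid times, so it converges to $e^{iW_t}$.
\end{remark}

\subsection{Lower bounds}

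Take $x=0$, $T=1$ and $h=1/n$. We consider the error in the mean of the first coordinate,
$$
Err(h,\theta)=\bE[X^1_1]-\bE[X^{h,1}_1].
$$

\begin{theorem}\label{thm:lower}
Let $r\geq3$ and let $\kappa$ be either $1/(2r-2)$ or $1/r$. There are coefficients $(b,\sm)$ satisfying $(H_r)$, with $\sm$ constant when $\kappa=1/r$, for which the following statements hold.
\begin{itemize}
\item[(i)] There is $c>0$ such that, for every large $n$, some smooth $\theta$ with $\|\theta\|_\infty\leq2$ satisfies $|Err(h,\theta)|\geq ch^\kappa$.
\item[(ii)] For every positive function $\omega$ with $\omega(h)\to0$ as $h\to0$, there is a Borel function $\theta$, independent of $h$, with $\|\theta\|_\infty\leq2$ and
$$
\limsup_{n\to\infty}\frac{|Err(h,\theta)|}{\omega(h)h^\kappa}=\infty .
$$
\end{itemize}
\end{theorem}

\begin{remark}
(i) In the examples, $X^1_1$ and $X^{h,1}_1$ differ from $W^1_1$ by at most $1$. Truncating the payoff at a level of order $\log(1/h)$ shows that $\kappa$ cannot be increased in total variation either.

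(ii) For $r=3$ and $\kappa=1/3$ the example is $dX^i=\theta_idt+dW^i$ for $i=1,2$, together with $dY=(1+X^2)dt$. After adding $\int_0^t X^1_sds$ as a coordinate, this is the kinetic equation in the plane with initial velocity $(0,1)$, and the payoff is a component of the velocity.

(iii) The theorem concerns the worst case under $(H_r)$; a particular system may behave better. For $r=2$ we prove no lower bound, and we do not know whether the logarithm in $\rho_h$ is needed.
\end{remark}

\begin{remark}
The exponents have a simple informal explanation. In time $\tau$ the noise spreads the solution over a distance $\tau^{r/2}$ in the most degenerate direction. A measurable drift can oscillate on exactly this scale, and it then changes the law by about $\sqrt\tau$. The scheme misrepresents these oscillations as soon as its own error exceeds $\tau^{r/2}$. In general the scheme carries a spurious noise of size $\sqrt{h\tau}$, which leads to $\tau=h^{1/(r-1)}$. In the additive case the obstruction is aliasing. Each step transports the state by a distance of order $h$, so a wave of this wavelength can look stationary to the scheme. This leads to $\tau=h^{2/r}$.
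\end{remark}

\section{Proofs}\label{sec:proofs}

In Sections \ref{sub:change}--\ref{sub:upper} we assume $(H_r)$, $h\leq1/2$ and, without loss of generality, $T\geq1$. The constants $C$ may depend on $b,\sm,r,T,\|\theta\|_\infty$ and on the indices $k,p,q$. They never depend on $h$, on the starting point, on the time variables or on the test function. We set $W^0_t=t$.

\subsection{Change of measures}\label{sub:change}

Let $\bX$ and $\bX^h$ solve \eqref{sde} and \eqref{em} with $\theta=0$. Let $\cL$ be the generator of $\bX$, and put
$$
P_tf(x)=\bE[f(\bX_t)],\qquad Q_\theta f(x)=\bE[f(X^h_h)],\qquad Q=Q_0 .
$$
We denote by $\mu_t$ the law of $X_t$ and by $\mu^h_k$ the law of $X^h_{kh}$, so that $\mu^h_k(f)=Q_\theta^kf(x)$. The coefficients have linear growth, so $\|\sup_{t\leq T}\wt{Y_t}\|_{L^p}\leq C\wt x$ when $Y$ is any of $X,X^h,\bX,\bX^h$. We use this bound without comment.

\begin{lemma}\label{lem:gir}
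Equation \eqref{sde} has a weak solution, which is unique in law and Markov. Moreover, for $t,nh\leq T$:
\begin{itemize}
\item[(i)] $(P_tg(x))^2\leq C\mu_t(g)$ for Borel $g$ with $0\leq g\leq1$;
\item[(ii)] $|Q_\theta^ng-Q^ng|_q\leq C\sqrt{nh}\,|g|_q$ for Borel $g$;
\item[(iii)] for $f\in C_c^\infty$ and $\Psi_s:=(\nabla P_sf)\sm\theta$,
\begin{equation}\label{duhamel}
\mu_t(f)=P_tf(x)+\int_0^t\mu_s(\Psi_{t-s})ds .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z_t=\exp(\int_0^t\theta(\bX_s)\cdot dW_s-\frac12\int_0^t|\theta(\bX_s)|^2ds)$, and define $Z^h_t$ in the same way with $\bX^h_{\eta(s)}$ in place of $\bX_s$. The equation for $\bX$ is pathwise unique and $\theta$ is bounded. Girsanov's theorem therefore gives the first assertion, together with
$$
\mu_t(g)=\bE[Z_tg(\bX_t)],\qquad Q_\theta^ng(x)=\bE[Z^h_{nh}g(\bX^h_{nh})].
$$
Since $\bE[Z_t^{-1}]\leq C$ and $\|Z^h_t-1\|_{L^2}\leq C\sqrt t$, Schwarz's inequality yields (i) and (ii). For (iii), apply It\^o's formula to $P_{t-s}f(X_s)$.
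\end{proof}

\subsection{Some auxiliary estimates}

We use the Malliavin derivative $D$, the Skorokhod integral $\delta$ and the Sobolev norms $\|\cdot\|_{k,p}$, $p\geq 2$, as in \cite{N}, with $H=L^2([0,T];\br^m)$. Recall that $\|\delta(u)\|_{L^2}\leq\|u\|_{1,2}$. For adapted $Y$, the Burkholder--Davis--Gundy inequality and the rule for differentiating a stochastic integral give
\begin{equation}\label{bdg}
\Big\|\int_0^tY_sdW^j_s\Big\|_{k,p}\leq Ct^{w_j/2}\sup_{s\leq t}\|Y_s\|_{k,p},\qquad 0\leq j\leq m .
\end{equation}
Let $J_t=\nabla_x\bX_t$ and $J^h_t=\nabla_x\bX^h_t$. It is standard that, under $(H_r)$(i), all derivatives of order at least one of $\bX_t$ and $\bX^h_t$, taken in $x$, in Malliavin's sense or in both, are bounded in every $L^p$ uniformly in $x$, $h$ and $t\leq T$. The same holds for $J_t^{-1}$ and its Malliavin derivatives, and for $\sup_{t\leq T}|J_t^{-1}|$.

Put $\Delta_t=\bX^h_t-\bX_t$. Define $\fs(t)=h$ in the additive case and $\fs(t)=\sqrt{ht}$ otherwise.

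\begin{lemma}\label{lem:strong}
For grid times $t\leq T$, we have $\|\Delta_t\|_{k,p}+\|J^h_t-J_t\|_{L^p}\leq C\wt x\,\fs(t)$.
\end{lemma}

\begin{proof}
Let $\tn{F}_{k,p}$ be the sum of the $L^p$ norms of $F$ and of all its derivatives, in $x$ and in Malliavin's sense, of total order at most $k$. Estimate \eqref{bdg} also holds for these norms, and it gives $\tn{\bX_s-\bX_{\eta(s)}}_{k,p}\leq C\wt x\sqrt h$. With $a_0=b$ and $a_j=V_j$ for $j\geq1$, we can write
\begin{equation}\label{erroreq}
\Delta_t=\sum_{j=0}^m\int_0^tM_j(s)\big(\Delta_{\eta(s)}+\bX_{\eta(s)}-\bX_s\big)dW^j_s,
\end{equation}
where $M_j(s)=\int_0^1\nabla a_j(\lambda\bX^h_{\eta(s)}+(1-\lambda)\bX_s)d\lambda$. The matrices $M_j$ are bounded and their derivatives are bounded in every $L^p$. When \eqref{erroreq} is differentiated $k$ times, the derivatives of $\Delta$ of order $k$ appear on the right only with the bounded coefficients $M_j$. Induction on $k$ and Gronwall's inequality thus give $\sup_t\tn{\Delta_t}_{k,p}\leq C\wt x\sqrt h$ for all $k,p$. Inserting this bound in \eqref{erroreq} and using \eqref{bdg} produces the additional factor $\sqrt t$.

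If $\sm$ is constant, then $\Delta_t=\int_0^t(b(\bX^h_{\eta(s)})-b(\bX_{\eta(s)}))ds-R_t$, where for grid times $t$
$$
R_t=\int_0^t\big(b(\bX_s)-b(\bX_{\eta(s)})\big)ds=\int_0^t(\eta(u)+h-u)\big(\cL b(\bX_u)du+\nabla b(\bX_u)\sm dW_u\big).
$$
Hence $\tn{R_t}_{k,p}\leq C\wt xh$, and the same induction gives $\tn{\Delta_t}_{k,p}\leq C\wt xh$.
\end{proof}

We next introduce a norm adapted to the spreading of the noise. Write $\alpha j$ for the word $\alpha$ followed by the letter $j$, and define
$$
U_{(i)}=V_i,\qquad U_{\alpha j}=[V_j,U_\alpha]\quad(j\geq1),\qquad U_{\alpha0}=[V_0,U_\alpha]+\frac12\sum_{j=1}^m[V_j,[V_j,U_\alpha]] .
$$
The fields $U_\alpha$ and $V_\alpha$ of a given weight are linear combinations of each other with constant coefficients. So (ii) and (iii) of $(H_r)$ also hold for the $U_\alpha$. By It\^o's formula,
\begin{equation}\label{pull}
d\big(J_t^{-1}U_\alpha(\bX_t)\big)=\sum_{j=0}^mJ_t^{-1}U_{\alpha j}(\bX_t)dW^j_t .
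\end{equation}
For $0<t\leq T$, let
$$
A_t(x)=\Big(\sum_{\|\alpha\|\leq r}t^{\|\alpha\|}U_\alpha(x)U_\alpha(x)^*\Big)^{-1/2}.
$$
Then $|A_{t/2}(x)\xi|\leq C|A_t(x)\xi|$, and
\begin{equation}\label{Abounds}
C^{-1}|\xi|\leq|A_t(x)\xi|\leq Ct^{-r/2}|\xi|,\qquad |A_t(x)U_\alpha(x)|\leq Ct^{-\|\alpha\|/2}\quad(\|\alpha\|\leq r+3).
\end{equation}
Taking $c_\alpha=t^{\|\alpha\|/2}U_\alpha(x)\cdot A_t(x)^2\xi$, we can write every vector $\xi$ as
\begin{equation}\label{frame}
\xi=\sum_{\|\alpha\|\leq r}c_\alpha t^{\|\alpha\|/2}U_\alpha(x),\qquad\text{with }\sum_\alpha c_\alpha^2=|A_t(x)\xi|^2 .
\end{equation}
Since the $U_\alpha$ in this sum are Lipschitz, it follows that
\begin{equation}\label{near}
|A_t(y)\xi|\leq C\big(1+t^{-(r-1)/2}|y-x|\big)|A_t(x)\xi| .
\end{equation}

Fix $t\in(0,T]$. Let $\cN=A_t(x)J_t^{-1}D\bX_t$, that is, $\cN_s=A_t(x)J_s^{-1}\sm(\bX_s)\1_{\{s\leq t\}}$. We view $\cN$ as a random linear map from $H$ to $\br^d$, and put $\Gamma=\cN\cN^*=\int_0^t\cN_s\cN_s^*ds$.

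\begin{lemma}\label{lem:mall}
We have $\|\cN\|_{k,p}+\|\Gamma^{-1}\|_{k,p}\leq C$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$ put $B^j_s=t^{-w_j/2}W^j_{ts}$ and
$$
Y_\alpha(s)=t^{\|\alpha\|/2}A_t(x)J_{ts}^{-1}U_\alpha(\bX_{ts}).
$$
By \eqref{pull}, $dY_\alpha=\sum_{j=0}^mY_{\alpha j}dB^j$. If $r<\|\alpha\|\leq r+3$, then $\sup_s\|Y_\alpha(s)\|_{k,p}$ and $\|\sup_s|Y_\alpha(s)|\|_{L^p}$ are bounded, because $|A_t(x)|\leq Ct^{-r/2}$. Since $|Y_\alpha(0)|\leq C$, downward induction on the weight extends both bounds to all $\|\alpha\|\leq r+3$. The columns of $\cN_{ts}$ are $t^{-1/2}Y_{(i)}(s)$, so $\|\cN\|_{k,p}\leq C$.

We use Norris' lemma \cite[Lemma 2.3.2]{N} in the following form. Let $dy=a\,ds+u\cdot dB$ and $da=a'ds+u'\cdot dB$ on $[0,1]$, with deterministic initial values. Suppose that $\sup_s(|a|+|u|+|a'|+|u'|)$ has moments of all orders. Then, for every $p$ and all $\eps\in(0,1)$,
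$$
\pr\Big(\int_0^1y^2ds<\eps^9,\ \int_0^1(a^2+|u|^2)ds\geq\eps\Big)\leq C\eps^p,
$$
where $C$ depends only on $p$, the dimension and these moments.

Fix a unit vector $\xi$ and let $y_\alpha=\xi\cdot Y_\alpha$. Then
$$
\xi\cdot\Gamma\xi=\sum_{i=1}^m\int_0^1y_{(i)}^2ds,\qquad\sum_{\|\alpha\|\leq r}y_\alpha(0)^2=1 .
$$
For $\|\alpha\|\leq r$ we have $\bE[\sup_{s\leq u}|y_\alpha(s)-y_\alpha(0)|^{2p}]\leq Cu^{p}$. Take $u$ to be a large multiple of $\eps$. It follows that, outside an event of probability $C\eps^p$, some word with $\|\alpha\|\leq r$ satisfies $\int_0^1y_\alpha^2ds\geq\eps$.

Every proper prefix of such a word has weight at most $r-1$. Norris' lemma applies to each prefix, since it then involves only words of weight at most $r+3$. Removing the last letter at most $r-1$ times, we obtain
$$
\pr\big(\xi\cdot\Gamma\xi<\eps^{9^r}\big)\leq C\eps^p\qquad\text{for every }p,
$$
uniformly in $\xi$, $x$ and $t$. As $\Gamma$ has bounded moments, the covering argument of \cite[Lemma 2.3.1]{N} shows that $\Gamma^{-1}$ has bounded moments of all orders. The identity $D\Gamma^{-1}=-\Gamma^{-1}(D\Gamma)\Gamma^{-1}$ gives the bounds on its derivatives.
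\end{proof}

\begin{lemma}\label{lem:grad}
For $f\in C_b^\infty$, $0<t\leq T$ and $\xi,\zeta\in\br^d$,
\begin{align}
|\nabla P_tf(x)\xi|&\leq C|f|_q\wt x^q|A_t(x)\xi|,\label{grad1}\\
|\nabla^2P_tf(x)(\xi,\zeta)|&\leq C|f|_q\wt x^q\,t^{-r/2}|A_t(x)\xi||\zeta| .\label{grad2}
\end{align}
In particular, $|(\nabla P_tf)\sm|_q\leq Ct^{-1/2}|f|_q$ and $|\nabla P_tf|_q\leq Ct^{-r/2}|f|_q$.
\end{lemma}

\begin{proof}
Let $Y$ be a random vector with finite Sobolev norms and put $u=\cN^*\Gamma^{-1}A_t(x)Y$. The derivative of $\bX_t$ in the direction $u$ is $J_tY$. By duality and Lemma \ref{lem:mall},
\begin{equation}\label{ibp}
\big|\bE[\nabla f(\bX_t)J_tY]\big|=\big|\bE[f(\bX_t)\delta(u)]\big|\leq C|f|_q\wt x^q\|A_t(x)Y\|_{1,4}.
\end{equation}
The choice $Y=\xi$ gives \eqref{grad1}, and the last assertion follows from \eqref{Abounds}.

For \eqref{grad2}, put $s=t/2$ and $g=P_sf$. Then
$$
\nabla^2P_tf(x)(\xi,\zeta)=\sum_{i=1}^d\bE\big[\nabla\partial_ig(\bX_s)J_s\xi\,(J_s\zeta)_i\big]+\bE\big[\nabla g(\bX_s)\nabla_x^2\bX_s(\xi,\zeta)\big].
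$$
We know that $|\partial_ig|_q\leq Ct^{-r/2}|f|_q$. To the terms of the sum we apply \eqref{ibp} at time $s$, with $\partial_ig$ in place of $f$ and $Y=(J_s\zeta)_i\xi$. For the last term we use $|\xi|\leq C|A_t(x)\xi|$.
\end{proof}

The next lemma says that the flow does not distort the noise directions in the adapted norm.

\begin{lemma}\label{lem:transport}
For $0<t\leq L\leq T$, we have $\|A_L(\bX_t)J_t\sm(x)\|_{L^p}\leq CL^{-1/2}$.
\end{lemma}

\begin{proof}
Let $Y_s$ be the matrix with columns $L^{\|\alpha\|/2}J_s^{-1}U_\alpha(\bX_s)$, $\|\alpha\|\leq r$. Expand the vectors $L^{\|\alpha j\|/2}U_{\alpha j}(\bX_s)$ by \eqref{frame}, with $L$ and $\bX_s$ in place of $t$ and $x$. By \eqref{Abounds} the coefficients are bounded. So \eqref{pull} becomes
$$
dY_s=\sum_{j=0}^mL^{-w_j/2}Y_sC_j(s)dW^j_s
$$
with adapted square matrices $C_j$ bounded by $C$. Thus $Y_t=Y_0\Phi_t$, where $\Phi$ is the fundamental solution of this linear equation. The inverse $\Phi^{-1}$ solves a linear equation whose diffusion coefficients are bounded by $CL^{-1/2}$ and whose drift coefficient is bounded by $CL^{-1}$. Hence $\|\Phi_t^{-1}\|_{L^p}\leq C$ for $t\leq L$.

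By the definition of $A_L$, the matrix $A_L(\bX_t)J_tY_t$ has operator norm one. Therefore $|A_L(\bX_t)J_tY_0|\leq|\Phi_t^{-1}|$. The vectors $L^{1/2}V_i(x)$ are among the columns of $Y_0$, which proves the claim.
\end{proof}

\subsection{Comparison of the transition operators}

Let $\tau$ be the solution of $\fs(\tau)=\tau^{r/2}$. Thus $\tau=h^{2/r}$ in the additive case, $\tau=h^{1/(r-1)}$ otherwise, and $h\leq\tau\leq1$. Define
$$
\eps(t)=\min\big\{1,\ \fs(t)t^{-r/2}+(h/t)^{1/2}\big\},\qquad \rho=\int_0^Tt^{-1/2}\eps(t)dt .
$$
The function $\eps$ is non-increasing, equals $1$ on $(0,\tau]$ and satisfies $\eps(t/2)\leq C\eps(t)$. For $t\geq\tau$, it dominates both $\fs(t)t^{-r/2}$ and $(h/t)^{1/2}$, and $h\leq\fs(t)$. Also, $\fs(t)t^{-r/2}$ equals $(\tau/t)^{r/2}$ in the additive case and $(\tau/t)^{(r-1)/2}$ otherwise. Consequently, for $0<t,L\leq T$,
\begin{equation}\label{rho}
\sqrt\tau\leq\rho\leq C\rho_h,\qquad \sqrt t\,\eps(t)\leq\rho,\qquad\sum_{j\geq0:\,2^jL\leq T}\sqrt{2^jL}\;\eps(2^jL)\leq C\rho .
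\end{equation}

In the three lemmas below, $f\in C_c^\infty$, $|f|_q\leq1$ and $\Psi_t=(\nabla P_tf)\sm\theta$. Lemma \ref{lem:grad} gives
\begin{equation}\label{psi}
|\Psi_t|_q\leq Ct^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:tv}
For $t=nh\in(0,T]$, we have $|Q^nf-P_tf|_{q+1}\leq C\eps(t)$.
\end{lemma}

\begin{proof}
Put $a=\wt x\,\fs(t)t^{-r/2}$. It suffices to show that $|Q^nf(x)-P_tf(x)|\leq C\wt x^q\min(1,a)$, so we may assume $a\leq1$. Let $B=A_t(x)J_t^{-1}$ and $F_\lambda=\bX_t+\lambda\Delta_t$ for $\lambda\in[0,1]$. Define
$$
\cN_\lambda=B\,DF_\lambda=\cN+\lambda B\,D\Delta_t,\qquad \Xi=\mathrm{tr}(\Gamma^{-1})\,|B\,D\Delta_t|^2_{H\otimes\br^d}.
$$
By Lemmas \ref{lem:strong} and \ref{lem:mall},
$$
\|B\Delta_t\|_{k,p}+\|B\,D\Delta_t\|_{k,p}\leq Ca,\qquad\|\Xi\|_{k,p}\leq Ca^2 .
$$
On $\{\Xi\leq1/4\}$ we have $|\cN_\lambda^*\xi|\geq\frac12|\cN^*\xi|$ for all $\xi$, that is, $\cN_\lambda\cN_\lambda^*\geq\Gamma/4$.

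Choose smooth functions $\chi_1,\chi_2$ with values in $[0,1]$ such that $\chi_1=1$ on $[0,1/16]$, $\chi_1=0$ on $[1/8,\infty)$, $\chi_2=1$ on $[0,1/8]$ and $\chi_2=0$ on $[1/4,\infty)$. The matrix
$$
\Gamma_\lambda=\cN_\lambda\cN_\lambda^*+(1-\chi_2(\Xi))\Gamma
$$
satisfies $\Gamma_\lambda\geq\Gamma/4$ everywhere, so its inverse has bounded Sobolev norms. Let $u_\lambda=\chi_1(\Xi)\cN_\lambda^*\Gamma_\lambda^{-1}B\Delta_t$. Then $\|u_\lambda\|_{1,2}\leq Ca$, and the derivative of $F_\lambda$ in the direction $u_\lambda$ is $\chi_1(\Xi)\Delta_t$. Hence
$$
Q^nf(x)-P_tf(x)=\bE\big[(1-\chi_1(\Xi))(f(F_1)-f(F_0))\big]+\int_0^1\bE[f(F_\lambda)\delta(u_\lambda)]d\lambda .
$$
Since $\pr(\Xi>1/16)\leq Ca^2$, Schwarz's inequality bounds both terms by $C\wt x^qa$.
\end{proof}

The following estimate describes the effect of the irregular drift during one step. It uses no regularity of $\theta$.

\begin{lemma}\label{lem:onestep}
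Let $\tau\leq L\leq T$ and $t=(i+1)h\leq L$, where $i\geq0$ is an integer. Then
$$
\big|(Q_\theta-Q)Q^iP_Lf-h\Psi_{L+t}\big|_{q+2}\leq ChL^{-1/2}\eps(L).
$$
\end{lemma}

\begin{proof}
Fix $x$, and put $u=P_Lf$, $v=\theta(x)$ and $\xi=\sm(x)v$. For $g\in C_b^1$, a shift of the Gaussian variable $W_h$ gives
$$
(Q_\theta-Q)g(x)=h\int_0^1\bE[\nabla g(\bX^h_h+\lambda h\xi)\xi]d\lambda=h\,\bE[Z\,\nabla g(\bX^h_h)\xi],
$$
where $Z=\int_0^1\exp(\lambda v\cdot W_h-\lambda^2h|v|^2/2)d\lambda$. Note that $\|Z-1\|_{L^p}\leq C\sqrt h$. Take $g=Q^iu$, and let $\hat J$ be the Jacobian of the scheme $\bX^h$ from time $h$ to time $t$. Then
$$
(Q_\theta-Q)Q^iu(x)=h\,\bE[Z\,\nabla u(\bX^h_t)\hat J\xi],\qquad \Psi_{L+t}(x)=\bE[\nabla u(\bX_t)J_t\xi].
$$
So the quantity to be estimated equals $h\,\bE[I_1+I_2+I_3]$, with
\begin{gather*}
I_1=Z\,\nabla u(\bX^h_t)(\hat J-J_t)\xi,\qquad I_2=Z\big(\nabla u(\bX^h_t)-\nabla u(\bX_t)\big)J_t\xi,\\
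I_3=(Z-1)\nabla u(\bX_t)J_t\xi .
\end{gather*}

We have $J^h_t=\hat J\big(I+h\nabla b(x)+\sum_{j\geq1}\nabla V_j(x)W^j_h\big)$, and the last sum vanishes in the additive case. Together with Lemma \ref{lem:strong}, this gives $\|\hat J-J_t\|_{L^p}\leq C\wt x\,\fs(L)L^{-1/2}$ in both cases. Hence
$$
\bE|I_1|\leq C\wt x^{q+1}L^{-r/2}\fs(L)L^{-1/2}\leq C\wt x^{q+1}L^{-1/2}\eps(L).
$$
By \eqref{grad2} and \eqref{near},
$$
|I_2|\leq CZ\big(\wt{\bX_t}+\wt{\bX^h_t}\big)^qL^{-r/2}|\Delta_t|\big(1+L^{-(r-1)/2}|\Delta_t|\big)|A_L(\bX_t)J_t\xi| .
$$
Lemma \ref{lem:strong} gives $\|\Delta_t\|_{L^p}\leq C\wt xL^{r/2}\eps(L)$. By Lemma \ref{lem:transport}, therefore, $\bE|I_2|\leq C\wt x^{q+2}L^{-1/2}\eps(L)$. Finally, \eqref{grad1} and Lemma \ref{lem:transport} give $\bE|I_3|\leq C\wt x^q\sqrt h\,L^{-1/2}$, and $\sqrt h\leq C\eps(L)$.
\end{proof}

\begin{lemma}\label{lem:time}
For $0\leq s\leq h$ and $0<t\leq T-s$,
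\begin{align}
|P_{t+s}f-P_tf|_{q+1}&\leq C\eps(t),\label{time1}\\
|\Psi_{t+s}-\Psi_t|_{q+1}&\leq Ct^{-1/2}\eps(t),\label{time2}\\
\|\mu_{t+s}-\mu_t\|_q&\leq C\wt x^{q+1}\rho\,t^{-1/2}.\label{time3}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{time1} we may assume $t\geq\tau$. For $\lambda\in[0,1]$, let $y_\lambda=x+\lambda(\bX_s-x)$. We can write $\bX_s-x=\sm(y_\lambda)W_s+R_\lambda$ with $\|R_\lambda\|_{L^p}\leq C\wt xh$. By Lemma \ref{lem:grad},
$$
|P_{t+s}f(x)-P_tf(x)|=\Big|\int_0^1\bE[\nabla P_tf(y_\lambda)(\bX_s-x)]d\lambda\Big|\leq C\wt x^{q+1}\big((h/t)^{1/2}+ht^{-r/2}\big).
$$
This proves \eqref{time1}. To obtain \eqref{time2}, apply Lemma \ref{lem:grad}, with $q+1$ in place of $q$, to $P_{t/2}(P_{t/2+s}f-P_{t/2}f)$. Finally, \eqref{duhamel}, \eqref{psi}, \eqref{time1} and \eqref{time2} give
$$
|\mu_{t+s}(f)-\mu_t(f)|\leq C\wt x^{q+1}\Big(\eps(t)+\int_0^tu^{-1/2}\eps(u)du+\sqrt h\Big),
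$$
and \eqref{time3} follows from \eqref{rho}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{sub:upper}

Let $E_n=\|\mu^h_n-\mu_{nh}\|_q$. We write $O(a)$ for a quantity bounded by $C\wt x^{q+2}a$. Let $t=nh$ and $N_0=\lceil\tau/h\rceil$, so that $\tau\leq N_0h\leq2\tau$. If $1\leq n\leq N_0$, then $E_n=O(1)=O(\rho/\sqrt t)$. Suppose that $n>N_0$, and fix $f\in C_c^\infty$ with $|f|_q\leq1$.

\emph{Step 1: a Duhamel formula for the scheme.} Put
$$
N_j=\min(2^jN_0,n),\qquad L_j=N_jh,\qquad M_j=N_{j+1}-N_j\leq N_j,
$$
and let $j_*$ be the first index with $N_{j_*}=n$. We switch off the irregular drift block by block, going backwards from time $t$:
\begin{equation}\label{blocks}
\mu^h_n(f)=Q^nf(x)+\mu^h_{n-N_0}\big((Q_\theta^{N_0}-Q^{N_0})f\big)+\sum_{j<j_*}\mu^h_{n-N_{j+1}}\big((Q_\theta^{M_j}-Q^{M_j})Q^{N_j}f\big).
\end{equation}
By Lemma \ref{lem:tv} and \eqref{rho}, the first term is $P_tf(x)+O(\rho/\sqrt t)$. By Lemma \ref{lem:gir}(ii), the second term is $O(\sqrt\tau)$.

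In the $j$th term of the sum we replace $Q^{N_j}f$ by $P_{L_j}f$. By Lemmas \ref{lem:gir}(ii) and \ref{lem:tv}, this costs $O(\sqrt{L_j}\,\eps(L_j))$. Next we use the identity
$$
Q_\theta^M-Q^M=\sum_{i=0}^{M-1}Q_\theta^{M-1-i}(Q_\theta-Q)Q^i
$$
and Lemma \ref{lem:onestep}. The $j$th term becomes
$$
h\sum_{i=0}^{M_j-1}\mu^h_{n-N_j-1-i}\big(\Psi_{L_j+(i+1)h}\big)+O\big(\sqrt{L_j}\,\eps(L_j)\big).
$$
Summing over $j$ and using \eqref{rho}, we obtain
\begin{equation}\label{step1}
\mu^h_n(f)=P_tf(x)+h\sum_{k=0}^{n-N_0-1}\mu^h_k(\Psi_{t-kh})+O(\rho/\sqrt t).
\end{equation}

\emph{Step 2: the same formula for the solution.} By \eqref{psi}, the interval $[t-L_0,t]$ contributes $O(\sqrt\tau)$ to the integral in \eqref{duhamel}. Let $0\leq k<n-N_0$ and $kh<s\leq(k+1)h$. By \eqref{psi}, \eqref{time2} and \eqref{time3},
$$
\mu_s(\Psi_{t-s})-\mu_{kh}(\Psi_{t-kh})=O\big((t-s)^{-1/2}(\eps(t-s)+\rho s^{-1/2})\big).
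$$
For $k=0$ we have used, in place of \eqref{time3}, the trivial bound $\|\mu_s-\mu_0\|_q=O(1)$ and the inequality $\sqrt s\leq\rho$. Integration in $s$ gives
\begin{equation}\label{step2}
\mu_t(f)=P_tf(x)+h\sum_{k=0}^{n-N_0-1}\mu_{kh}(\Psi_{t-kh})+O(\rho).
\end{equation}

\emph{Step 3: conclusion.} Subtract \eqref{step2} from \eqref{step1}, use \eqref{psi} and take the supremum over $f$. Since $E_0=0$, we get, for all $1\leq n\leq T/h$,
$$
E_n\leq C\wt x^{q+2}\frac{\rho}{\sqrt{nh}}+C\sum_{k=1}^{n-1}\frac{h\,E_k}{\sqrt{(n-k)h}} .
$$
Let $S=\max_n\sqrt{nh}\,e^{-\lambda nh}E_n$, which is finite. We have $e^{-\lambda u}\leq(\lambda u)^{-1/4}$ and
$$
\sum_{k=1}^{n-1}h((n-k)h)^{-3/4}(kh)^{-1/2}\leq C(nh)^{-1/4}.
$$
Therefore $S\leq C\wt x^{q+2}\rho+C\lambda^{-1/4}S$, with $C$ independent of $\lambda$. Choosing $\lambda$ large and recalling that $\rho\leq C\rho_h$ completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:local}}

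Let $R>|x|$. Choose $\chi\in C_c^\infty$ with $0\leq\chi\leq1$ such that $\{\chi=1\}$ is the closed ball $B_R$ of radius $R$ centred at the origin. Consider the coefficients
$$
\tilde b=\chi b,\qquad\tilde\sm=(\chi\sm,(1-\chi)I_d),\qquad\tilde\theta=(\theta\1_{B_R},0).
$$
This system is elliptic outside $B_R$, and its coefficients $\tilde b,\tilde\sm$ are constant outside a compact set. On $B_R$ its brackets include the $V_\alpha$, because $1-\chi$ vanishes there to infinite order. By compactness it satisfies $(H_r)$ for some $r$.

Let $\tilde X$ and $\tilde X^h$ be its solution and its scheme. By Girsanov's theorem, $X$ and $\tilde X$ have the same law until they reach $\partial B_R$. The two schemes agree at grid times as long as they stay in $B_R$. Thus the total variation distance between $X_T$ and $X^h_T$ is at most the one between $\tilde X_T$ and $\tilde X^h_T$, which tends to zero, plus
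$$
2\,\pr\Big(\sup_{t\leq T}|\tilde X_t|\geq R\Big)+2\,\pr\Big(\sup_{t\leq T}|\tilde X^h_t|\geq R\Big).
$$
The coefficients are bounded, so the laws of $\tilde X^h$ are tight in $C[0,T]$. Theorem \ref{thm:upper} and the Markov property identify the limits of their finite-dimensional distributions. Hence $\tilde X^h\to\tilde X$ in law, and the upper limit of the last display is at most $4\,\pr(\sup_{t\leq T}|X_t|\geq R)$. Let $R\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

\subsubsection*{The two systems}

Let $p=r-2$ if $\kappa=1/r$, and $p=r$ if $\kappa=1/(2r-2)$. Let $\be_1,\dots,\be_p$ be the standard basis of $\br^p$. Define a matrix $M$ by $M\be_k=\be_{k+1}-\be_{k-1}$, where $\be_0=\be_{p+1}=0$. It is skew-symmetric, $|M|\leq2$, and $M^{k-1}\be_1\in\be_k+\mathrm{span}(\be_1,\dots,\be_{k-1})$ for $k\leq p$. Therefore the vectors $e^{uM}M^k\be_1$, $0\leq k<p$, span $\br^p$ uniformly in $u$. Moreover,
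\begin{equation}\label{flat}
|e^{uM}-I|\leq2|u|,\qquad\text{and}\qquad a(u):=\be_p\cdot e^{uM}\be_1\ \text{ satisfies }\ |a(u)|\leq C|u|^{p-1}.
\end{equation}
Both systems contain the equations
$$
dX^1=\theta_1dt+dW^1,\qquad dX^2=\theta_2dt+dW^2,
$$
and a component $Y$ with values in $\br^p$.

\emph{System A} ($\kappa=1/r$) has state $(x_1,x_2,y)$ and
$$
dY=\gamma(X^2)dt,\qquad\gamma(u)=\be_p+\int_0^ue^{vM}\be_1dv .
$$
Apart from $V_1$ and $V_2$, its non-zero brackets are $\pm\gamma^{(k)}(x_2)\cdot\nabla_y$, $k\geq1$, of weight $k+2$. So $(H_r)$ holds, and $\sm$ is constant.

\emph{System M} ($\kappa=1/(2r-2)$) has state $(x_1,x_2,x_3,y)$. Fix $S\in C_c^\infty(\br)$ with $S(u)=u^2/2$ on $[-2,2]$, put $\gamma(u)=e^{uM}\be_1$, and let
$$
dX^3=dW^3,\qquad dY=\gamma(X^2)dW^4+\be_p\Big(S'(X^3)dW^3+\frac12S''(X^3)dt\Big).
$$
Here $\theta_3=\theta_4=0$. The coefficients are in $C_b^\infty$, and $\gamma^{(k)}(x_2)\cdot\nabla_y$ is a bracket of weight $k+1$. So $(H_r)$ holds. Put $\tilde y=y-S(x_3)\be_p$, and note that the exact solution satisfies $d\tilde Y=\gamma(X^2)dW^4$. For System A we put $\tilde y=y$.

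All functions below are independent of $x_1$, and $|\theta_1|,|\theta_2|\leq1$. Then the law of the coordinates other than the first does not depend on $\theta_1$. Consequently $Err(h,\theta)=\Lambda_h(\theta_1)$, where
$$
\Lambda_h(g)=\int_0^1\mu_t(g)dt-h\sum_{k=0}^{n-1}\mu^h_k(g)
$$
is a bounded linear functional which depends only on $h$ and $\theta_2$.

\begin{proposition}\label{prop:key}
For each open interval $I\subset(0,1/4)$ there is $c(I)>0$ with the following property. For all large $n$, there are smooth functions $g$ and $\vartheta$, bounded by $1$, such that
$$
|\Lambda_h(g)|\geq c(I)h^\kappa
$$
whenever $|\theta_2|\leq1$ and $\theta_2=\vartheta$ on $\{x_2\in I\}$.
\end{proposition}

The theorem follows from this proposition. For (i), take $\theta_1=g$ and $\theta_2=\vartheta$. For (ii), choose disjoint intervals $I^{(k)}\subset(0,1/4)$ and step sizes $h_k\downarrow0$ which are small enough for the proposition to apply to $I^{(k)}$ and which satisfy $c(I^{(k)})\geq k\,\omega(h_k)$. Let $\theta_2$ be the corresponding function $\vartheta$ on each set $\{x_2\in I^{(k)}\}$, and zero elsewhere. The functionals $\Lambda_{h_k}/(\omega(h_k)h_k^\kappa)$ have norm at least $k$ on the Banach space of bounded Borel functions independent of $x_1$. The Banach--Steinhaus theorem provides $\theta_1$.

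\subsubsection*{Proof of Proposition \ref{prop:key}: the oscillating functions}

We use a small length $\ell$, to be chosen of order $h^\kappa$. Place in $I$ as many disjoint open intervals $I_j=(z_j,z_j+\ell)$ as possible. Fix a non-zero $\varphi\in C_c^\infty((0,1))$, and put
$$
\varphi_j(u)=\varphi((u-z_j)/\ell),\qquad\nu_j=e^{z_jM}\be_p .
$$
By \eqref{flat}, $1/2\leq\nu_j\cdot\be_p\leq1$ and $\nu_j\cdot e^{uM}\be_1=a(u-z_j)$. In each system we shall choose frequencies $\xi_j$ proportional to $\nu_j$, with $\min_j|\xi_j|\to\infty$ as $h\to0$. We then set
$$
\psi=\chi\sum_j\varphi_j(x_2)\cos(\xi_j\cdot\tilde y),\qquad\vartheta=\ell\,\partial_2\psi .
$$
Here $\chi=1$ for System A. For System M, $\chi=\chi(x_3)$ is a fixed non-zero function in $C_c^\infty((-1,1))$. The function $\vartheta$ and the function $g$ defined below are linear in $\varphi$ and bounded uniformly in $h$ and $\ell$. Multiplying $\varphi$ by a small constant, we may assume that both are bounded by $1$. Since $\psi$ vanishes for $x_2\notin I$,
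\begin{equation}\label{square}
\theta_2\,\partial_2\psi=\vartheta^2/\ell\quad\text{everywhere}.
\end{equation}

We claim that there is $c_0>0$, depending on $I$ but not on the choice of $\ell$ and $\xi_j$, such that for small $h$
\begin{equation}\label{mass}
\int_0^1\mu_t(\vartheta^2)dt\geq c_0,\qquad h\sum_{k=0}^{n-1}\mu^h_k(\vartheta^2)\geq c_0 .
\end{equation}
Indeed,
$$
\vartheta^2=\frac{\chi^2}2\sum_j\varphi'\Big(\frac{x_2-z_j}\ell\Big)^2+\mathrm{div}_yG,\qquad\text{with } G\in C_b^\infty,\quad |G|\leq\frac C{\min_j|\xi_j|}.
$$
Let $t\in[1/2,1]$. When $\theta=0$, the coordinates $X^2_t$ and, in System M, $X^3_t$ are independent centred Gaussian variables of variance $t$. So the first term has expectation at least $c|I|$. The coefficients do not depend on $y$, so $P_t\,\mathrm{div}_yG=\mathrm{div}_yP_tG$, which tends to zero uniformly by Lemma \ref{lem:grad}. Hence $P_t(\vartheta^2)(0)\geq c|I|/2$ for small $h$. Lemma \ref{lem:gir}(i) gives the first bound in \eqref{mass}, and Theorem \ref{thm:upper} then gives the second.

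\subsubsection*{System A}

Take $\ell=h^{1/r}$ and $\beta=h/\ell^2=\ell^p$, and note that $\beta\leq\ell$. By \eqref{flat}, $1/4\leq\nu_j\cdot\gamma(u)\leq5/4$ for $u\in I$. Choose
$$
\xi_j=\frac{2\pi\nu_j}{h\,\nu_j\cdot\gamma(z_j)},\qquad\text{and put}\qquad\phi_j(u)=h\,\xi_j\cdot\gamma(u)-2\pi=\frac{2\pi}{\nu_j\cdot\gamma(z_j)}\int_0^{u-z_j}a(v)dv .
$$
Thus one step of the scheme turns the $j$th wave by almost exactly one period. We have $|\phi_j(u)|\leq C|u-z_j|^p$ for all $u$, and $|\phi_j^{(k)}|\leq C_k\beta\ell^{-k}$ on $I_j$ for all $k\geq0$. Define
$$
F_j=\frac1\beta\Big[\varphi_j-e^{i\phi_j}\Big(\varphi_j+\frac h2\varphi_j''+\frac{h^2}8\varphi_j^{(4)}\Big)\Big],\qquad g=\mathrm{Re}\sum_jF_j(x_2)e^{i\xi_j\cdot y}.
$$
The function $F_j$ is supported in $I_j$, and $|F_j^{(k)}|\leq C_k\ell^{-k}$.

\emph{The scheme.} We have
$$
Q\psi=\mathrm{Re}\sum_je^{i\xi_j\cdot y}e^{i\phi_j(x_2)}\bE[\varphi_j(x_2+W^2_h)].
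$$
The supports of the $\varphi_j$ are disjoint, so $\sum_j|\varphi_j^{(6)}|\leq C\ell^{-6}$. Expanding the heat semigroup to second order in $h$ therefore gives
$$
Q\psi-\psi=-\beta g+O(\beta^3)
$$
uniformly. Next,
$$
Q_\theta\psi-Q\psi=h\theta_2\int_0^1\bE\big[\partial_2\psi(x_2',y+h\gamma(x_2))\big]d\lambda,\qquad x_2'=x_2+W^2_h+\lambda h\theta_2 .
$$
If $x_2'\in I_j$, removing the shift $h\gamma(x_2)$ changes $\partial_2\psi$ by at most $C\ell^{-1}|\phi_j(x_2)|\leq C\ell^{-1}(\ell+|x_2'-x_2|)^p$. If $x_2'$ lies in no $I_j$, it changes nothing. Replacing then $x_2'$ by $x_2$ changes $\partial_2\psi$ by at most $C\ell^{-2}|x_2'-x_2|$. In expectation, both changes are $O(\ell^{-1}\sqrt\beta)$. With \eqref{square}, we obtain
$$
Q_\theta\psi-\psi=-\beta g+h\ell^{-1}\vartheta^2+O\big(\beta^3+h\ell^{-1}\sqrt\beta\big).
$$
Integrate this against $\mu^h_k$ and sum over $k<n$. The left-hand side telescopes to a bounded quantity. After multiplication by $\ell^2=h/\beta$, and by \eqref{mass},
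$$
h\sum_{k=0}^{n-1}\mu^h_k(g)=\ell\,h\sum_{k=0}^{n-1}\mu^h_k(\vartheta^2)+O\big(\ell^2+\beta^2+\ell\sqrt\beta\big)\geq c_0\ell-o(\ell).
$$

\emph{The solution.} The exact transport averages the waves out. On $I_j$, the function $m_j=1/(i\xi_j\cdot\gamma)$ and all its derivatives are $O(h)$. Put
$$
G_j=m_jF_j,\qquad\tilde G_j=-\tfrac12m_jG_j'',\qquad v=\mathrm{Re}\sum_j(G_j+\tilde G_j)(x_2)e^{i\xi_j\cdot y}.
$$
On functions independent of $x_1$, we have $\cL=\frac12\partial_2^2+\gamma(x_2)\cdot\nabla_y$. Hence
$$
\cL v=g+\tfrac12\mathrm{Re}\sum_j\tilde G_j''(x_2)e^{i\xi_j\cdot y}=g+O(\beta^2),\qquad|v|\leq Ch,\qquad|\partial_2v|\leq Ch/\ell=C\beta\ell .
$$
It\^o's formula for $v(X_t)$ gives $\int_0^1\mu_t(g)dt=O(\beta\ell+\beta^2)=o(\ell)$. Therefore $|\Lambda_h(g)|\geq\frac12c_0h^{1/r}$ for small $h$.

\subsubsection*{System M}

Take $\ell=\eps_0h^{1/(2r-2)}$, where $\eps_0\in(0,1)$ will be fixed at the end, and let
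$$
\xi_j=\ell^{-r}\nu_j,\qquad g=-\ell^2\cL\psi .
$$
In the variables $(x_2,x_3,\tilde y)$ the generator is $\frac12\partial_2^2+\frac12\partial_3^2+\frac12(\gamma(x_2)\cdot\nabla_{\tilde y})^2$. On $I_j$ we have $|\xi_j\cdot\gamma(x_2)|=\ell^{-r}|a(x_2-z_j)|\leq C/\ell$. Hence
$$
g=\sum_jF_j(x_2,x_3)\cos(\xi_j\cdot\tilde y),
$$
where $F_j$ is supported in $I_j\times(-1,1)$ and, after the normalization of $\varphi$, $|F_j|\leq1$.

\emph{The solution.} It\^o's formula for $\ell^2\psi(X_t)$, together with \eqref{square} and \eqref{mass}, gives
\begin{equation}\label{trueM}
\int_0^1\mu_t(g)dt=\ell\int_0^1\mu_t(\vartheta^2)dt+O(\ell^2)\geq c_0\ell-o(\ell).
\end{equation}

\emph{The scheme.} This time it is the scheme which averages the waves out. Run $N$ steps of the scheme with $\theta=0$ from an arbitrary point, and write $\Delta_kW$ for the Brownian increments. If the third coordinate lies in $[-2,2]$ at all grid times, the total increment of $\tilde y$ equals
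\begin{equation}\label{spurious}
\sum_{k<N}\gamma(\bX^{h,2}_{kh})\Delta_kW^4-\frac{\be_p}2\sum_{k<N}\big((\Delta_kW^3)^2-h\big).
\end{equation}
The function $g$ vanishes unless the third coordinate ends in $(-1,1)$. The probability that it ends there and has been outside $[-2,2]$ is at most $2e^{-1/(2Nh)}$. So using \eqref{spurious} in all cases changes $Q^Ng$ by at most $4e^{-1/(2Nh)}$.

Now $\sum_{k<N}(\Delta_kW^3)^2=(W^3_{Nh})^2/N+h\Sigma$, where $\Sigma$ is chi-square with $N-1$ degrees of freedom and is independent of $(W^2,W^4,W^3_{Nh})$. Condition on this triple. At most one index $j$ then contributes to $g$. Since $|\bE[e^{iu\Sigma/2}]|=(1+u^2)^{-(N-1)/4}$ and $\xi_j\cdot\be_p\geq\ell^{-r}/2$, we get
$$
|Q^Ng|_0\leq\big(1+\tfrac14h^2\ell^{-2r}\big)^{-(N-1)/4}+4e^{-1/(2Nh)} .
$$
Put $\tau'=\ell^{2r}/h=\eps_0^{2r-2}\ell^2$. As $r\geq3$, we have $h^2\ell^{-2r}=h/\tau'\leq1$ for small $h$. Thus, with absolute constants,
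\begin{equation}\label{decay}
|Q^Ng|_0\leq Ce^{-cNh/\tau'}+4e^{-1/(2Nh)} .
\end{equation}

Let $j_*$ be the largest integer with $2^{j_*}h\leq\ell^{3/2}$. For $k\geq2^{j_*}$, we decompose as in \eqref{blocks}:
$$
\mu^h_k(g)=\mu^h_{k-1}\big((Q_\theta-Q)g\big)+\sum_{0\leq j<j_*}\mu^h_{k-2^{j+1}}\big((Q_\theta^{2^j}-Q^{2^j})Q^{2^j}g\big)+\mu^h_{k-2^{j_*}}\big(Q^{2^{j_*}}g\big).
$$
Lemma \ref{lem:gir}(ii) and \eqref{decay} give
$$
|\mu^h_k(g)|\leq C\sqrt h+C\sum_{j\geq0}\sqrt{2^jh}\,e^{-c2^jh/\tau'}+o(\ell)\leq C_1\sqrt{\tau'}+o(\ell),
$$
where $C_1$ does not depend on $\eps_0$. The indices $k<2^{j_*}$ contribute at most $\ell^{3/2}$ to $h\sum_k\mu^h_k(g)$. Combining this with \eqref{trueM} and $\sqrt{\tau'}=\eps_0^{r-1}\ell$, we find
$$
\Lambda_h(g)\geq\big(c_0-C_1\eps_0^{r-1}\big)\ell-o(\ell).
$$
Fix $\eps_0$ with $C_1\eps_0^{r-1}\leq c_0/2$. Then $\Lambda_h(g)\geq\frac14c_0\eps_0h^{1/(2r-2)}$ for small $h$. This proves Proposition \ref{prop:key}, and with it Theorem \ref{thm:lower}. \qed

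\end{document}
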